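\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Existence of Limit Laws for Sample Fr\'echet Means:\\
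Degenerate Hessians, Anisotropic Rates and Singular Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that sample Fr\'echet means have limit laws without assuming a nonsingular Hessian, a particular form of local expansion, or a curvature bound.
On a complete Riemannian manifold, suppose that the law has a unique mean, a $(2+\eta)$-moment and a nonsingular covariance, and that its Fr\'echet function is smooth near the mean.
Then either the sample mean attains no polynomial rate, or there are an orthonormal basis and rational exponents, one for each coordinate, under which it converges to a law not carried by any hyperplane.
This law is the image of a Gaussian law under a block-triangular map determined by a Taylor polynomial of the Fr\'echet function.
The result follows from a Berry--Esseen bound that is invariant under all linear rescalings and uniform across the transition from classical to smeary behavior.
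For subanalytic laws on closed analytic manifolds, the bound needs no smoothness of the Fr\'echet function and no condition on the cut locus.
On subanalytic singular spaces, including finite polyhedral complexes of arbitrary curvature, we show that a nondegenerate subanalytic law with a unique mean is either sticky or has a nondegenerate limit at a regularly varying rate.
An example on the two-sphere has a limit carried by a curve, and a rate slower than $n^{-1/2}$ in the direction in which the Hessian is positive.
\end{abstract}

\section{Introduction}

The Fr\'echet mean of a law on a metric space is a minimizer of the mean squared distance, and a sample Fr\'echet mean is a Fr\'echet mean of the empirical law~\cite{Frechet}.
On a Riemannian manifold, sample means converge to the population mean when the latter is unique~\cite{BP03}.
Bhattacharya and Patrangenaru showed that their fluctuations are Gaussian and of order $n^{-1/2}$ when the Fr\'echet function has a nonsingular Hessian and the data stay away from the cut locus~\cite{BP05}.
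The second restriction was relaxed by Bhattacharya and Lin~\cite{BL17} and by Hotz, Le and Wood~\cite{HLW}.

The first restriction is more serious.
A singular Hessian produces slower rates, a phenomenon found on the circle by Hotz and Huckemann~\cite{HH15} and now called smeariness; see \cite{HEH,Pal} for its finite-sample effects and its occurrence on spheres.
The smeary limit theorem of Eltzner and Huckemann~\cite{EH19} requires the leading part of the Fr\'echet function to be $\sum_jT_j|x_j|^r$ in suitable orthonormal coordinates.
They point out that a general leading tensor need not have this form.
Hotz, Le and Wood raised the possibility that the rate depends on the direction.
For $M$-estimators, Radchenko~\cite{Radchenko} had analyzed such mixed rates, given a suitable decomposition of the criterion function.

The closest work is that of Nakabayashi~\cite{Nak}.
He proved that the gradient of a $C^{1,\alpha}$ Fr\'echet function, evaluated at the sample mean, is asymptotically Gaussian.
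He deduced limit laws for the sample mean under either of two further hypotheses: the rescaled gradient converges to a homeomorphism, or the gradient is locally invertible and its rescaled inverse converges.
He gave a law on a torus with two distinct rates, and a law on the circle for which no linear normalization gives a limit.

On singular spaces the sample mean can also stick to a stratum, as on open books~\cite{OpenBook} and orthant spaces~\cite{BardenLe}.
A general theorem is due to Mattingly, Miller and Tran~\cite{MMT}.
It gives a $\sqrt n$-limit on smoothly stratified spaces with curvature bounded above, for laws that satisfy localization and second-order conditions.

Each of these theorems starts from a hypothesis that already prescribes the normalization.
They leave open whether a limit law exists at all, even for an analytic density on a sphere.
We prove that it does, and we identify the part of the Fr\'echet function that determines it.

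Let $f$ be the Fr\'echet function in normal coordinates at the mean, normalized by $f(0)=0$.
Let $x_n$ be the coordinates of the sample mean, and let $\zeta$ be a centered Gaussian vector with the covariance of $\log_\mu X$.
Suppose that $f$ is smooth and that $f(x)\ge c|x|^k$ for some $k$.
Theorem~\ref{thm:BE} states that
\begin{equation*}
\sup_{S}\left|\PP(x_n\in S)-\PP\left(\nabla f^*(\zeta/\sqrt n)\in S\right)\right|\le Cn^{-\gamma},
\end{equation*}
where $f^*$ is the Legendre transform.
The supremum may be taken over all half-spaces, all ellipsoids, or all semialgebraic sets of bounded complexity.
These classes are invariant under linear maps, so the bound controls every direction on its own scale.
Thus the sample mean depends on $f$ only through its convex envelope, and $\nabla f$ need not be injective.

Theorem~\ref{thm:limit} then gives an orthonormal basis and rational numbers $a_j\in(0,1/2]$ such that
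\begin{equation*}
\left(n^{a_1}x_{n,1},\ldots,n^{a_m}x_{n,m}\right)\xrightarrow{d}\Gamma(\zeta),
\end{equation*}
with a limit that is degenerate in no direction.
The map $\Gamma$ is block triangular, and each diagonal block is the gradient of a convex function.
The condition $f(x)\ge c|x|^k$ is necessary for any polynomial rate.
Hence, for smooth Fr\'echet functions, a polynomial rate of convergence by itself implies a limit law (Corollary~\ref{cor:main}).

Theorem~\ref{thm:singular} treats subanalytic laws on subanalytic metric spaces.
Curvature may be unbounded in both directions, and geodesics need not be unique.
Under a nondegeneracy condition, the sample mean either equals the population mean outside an event of exponentially small probability, or has a nondegenerate limit in the tangent cone.
The theorem covers sticky, partly sticky, classical and smeary means together.
Unlike Theorem~\ref{thm:limit}, it resolves only the slowest scale.

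The main difficulty on manifolds is that the usual argmin arguments have an error on the scale of the slowest direction, and this error hides the faster ones.
We control the empirical error in a Lipschitz sense instead, and prove that tilted minimizers of a tame function are stable under such errors (Proposition~\ref{prop:stability}).
The proof uses Ekeland's argument~\cite{Ekeland} and the finiteness of critical points under generic tilts, as in Drusvyatskiy, Ioffe and Lewis~\cite{DIL}, together with a bound on logarithmic derivatives.
For Theorem~\ref{thm:singular} we prove a {\L}ojasiewicz inequality for Fr\'echet functions and combine it with the methods of Kim and Pollard~\cite{KP} and Geyer~\cite{Geyer}.
Real algebraic and analytic geometry have been applied to singular likelihoods by Drton~\cite{Drton} and Watanabe~\cite{Watanabe}.
Gaussian approximations of unnormalized $M$-estimators are studied in~\cite{IO}.
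Triangular maps arise as limits of gradients of convex functions under anisotropic costs in~\cite{CGS}.

Section~\ref{sec:framework} states the results.
Section~\ref{sec:stability} contains the deterministic stability estimate, and Section~\ref{sec:gaussian} proves the Berry--Esseen bound.
Section~\ref{sec:scaling} derives the scaling limits.
Section~\ref{sec:singular} deals with singular spaces, and Section~\ref{sec:examples} gives examples.

\section{Framework and main results}\label{sec:framework}

Let $X,X_1,X_2,\ldots$ be independent with common law $P$ on a metric space $(Q,d)$, and let $P_n$ be the empirical measure of $X_1,\ldots,X_n$. Put
\begin{equation*}
F(p)\coloneqq\frac12\E\left[d(p,X)^2\right],\qquad
F_n(p)\coloneqq\frac1{2n}\sum_{i=1}^nd(p,X_i)^2 .
\end{equation*}
Throughout, $F$ has a unique minimizer $\mu$, and $\mu_n$ is any measurable minimizer of $F_n$.
We write $B_\delta$ for the closed Euclidean ball of radius $\delta$ about $0$, and $A^\eps\coloneqq\{x\mid\dist(x,A)\le\eps\}$.

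\subsection{Tame sets and functions}

\emph{Subanalytic} means globally subanalytic, and \emph{definable} means definable in the o-minimal structure $\R_{\mathrm{an,exp}}$; see~\cite{DMM94,DM}.
Semialgebraic sets are subanalytic, and subanalytic sets are definable.
A \emph{definable family} consists of the fibers of one definable set or function over a finite-dimensional parameter.
A \emph{constructible} function is a finite sum of products of subanalytic functions and logarithms of positive subanalytic functions. Such a function is definable.
We use three known facts.
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=*]
\item
Definable sets and maps admit finite $C^2$ cell decompositions and definable selections.
A definable function of one variable is piecewise monotone, and so has one-sided limits in $[-\infty,\infty]$.
In a definable family the number of pieces is bounded, and the pieces again form definable families.
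The same holds for subanalytic objects~\cite[Section~4]{DM}.
\item
If $h(v,t)$ is subanalytic, there is a finite set of rationals with the following property.
For each $v$, either $h(v,t)=0$ for small $t>0$, or $t^{-\alpha}h(v,t)$ has a finite nonzero limit as $t\downarrow0$ for some $\alpha$ in this set~\cite[Proposition~5.2]{Miller}.
\item
If $h(x,z)$ is constructible and integrable in $z$ for every $x$, then $\int h(x,z)\,dz$ is constructible.
A constructible function of one variable that tends to $0$ as $s\downarrow0$ is $O(s^\beta)$ for some $\beta>0$~\cite[Theorem~1.3 and Proposition~1.5]{CM}.
\end{enumerate}

A \emph{subanalytic metric space} is a compact subanalytic set $Q\subset\R^N$ with a continuous subanalytic metric $d$.
A closed connected real-analytic Riemannian manifold, embedded analytically, is an example, because $d(p,q)=\min\{|v|\mid\exp_pv=q\}$; see~\cite{Tamm}.
A \emph{subanalytic law} on $Q$ is a probability measure that is a finite sum of images of measures $w(z)\,dz$ under subanalytic maps, with $w\ge0$ constructible on a subanalytic subset of a Euclidean space.
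This includes piecewise analytic densities, analytic densities on compact analytic submanifolds, atoms, and their finite mixtures.
By (T3), the Fr\'echet function of a subanalytic law is constructible.

\subsection{Riemannian manifolds}

Let $Q=M$ be a complete connected smooth Riemannian manifold of dimension $m$.
Identify $T_\mu M$ with $\R^m$, fix $0<r<\operatorname{inj}(\mu)$, and set
\begin{equation*}
f(x)\coloneqq F(\exp_\mu x)-F(\mu),\qquad x\in B_r .
\end{equation*}
Let $x_n\coloneqq\log_\mu\mu_n$ if $d(\mu_n,\mu)\le r$, and $x_n\coloneqq0$ otherwise.
Under a second moment, $P(\Cut(\mu))=0$ and $\E[\log_\mu X]=0$~\cite{LH}.
Our hypotheses are the following.

\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=*]
\item \textbf{Moments.}
$\E[d(\mu,X)^{2+\eta}]<\infty$ for some $\eta>0$, and $\Sigma\coloneqq\Cov(\log_\mu X)$ is nonsingular.
\item \textbf{Finite order.}
There are $c>0$ and an integer $k\ge2$ with $f(x)\ge c|x|^k$ on $B_r$.
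\item \textbf{Tame principal part.}
There are a continuous definable function $g$ on $B_r$ with $g(0)=0$ and a constant $C_1$ such that $f-g$ is $C_1\delta^k$-Lipschitz on $B_\delta$ for every $\delta\le r$.
\end{enumerate}

\begin{remark}\label{rem:assumptions}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item
If $f\in C^{k+1}(B_r)$, then (A3) holds with $g$ the Taylor polynomial of degree $k$.
\item
If $f$ is subanalytic, then (A3) holds with $g=f$, and (A2) follows from the classical {\L}ojasiewicz inequality.
This covers the torus example of~\cite{Nak}.
\item
The function $f$ is smooth near $0$ if $P$ has compact support disjoint from $\Cut(\mu)$.
It is also smooth if $M$ is compact and homogeneous and $P$ has a smooth density $w$, because $F(\sigma\mu)=\frac12\int d(\mu,q)^2w(\sigma q)\,dq$ for every isometry $\sigma$.
If the metric in the first case, or the density in the second, is analytic, then so is $f$.
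Hence \emph{every analytic density with a unique mean on a compact homogeneous space satisfies \textup{(A1)--(A3)} with $g$ subanalytic}.
\item
Assumption (A3) cannot be dropped.
The oscillatory example of~\cite{Nak} satisfies (A1) and (A2) and has no nondegenerate limit under any linear normalization.
\end{enumerate}
\end{remark}

Let $\zeta\sim\mathcal N(0,\Sigma)$ and
\begin{equation*}
f^*(u)\coloneqq\max_{x\in B_r}\left(\langle u,x\rangle-f(x)\right).
\end{equation*}
This convex function is differentiable almost everywhere, and where it is differentiable, $\nabla f^*(u)$ is the unique maximizer.

\begin{theorem}\label{thm:BE}
Assume \textup{(A1)--(A3)}, and let $\mathcal S$ be a definable family of subsets of $\R^m$.
There is a constant $C$ such that, for all $n$,
\begin{equation}\label{eq:BE}
\sup_{S\in\mathcal S}\left|\PP(x_n\in S)-\PP\left(\nabla f^*\left(\frac{\zeta}{\sqrt n}\right)\in S\right)\right|\le Cn^{-\gamma},
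\qquad \gamma\coloneqq\frac{\eta}{4(k-1)(3+\eta)} .
\end{equation}
\end{theorem}

When $M$ is compact, every $\gamma<1/(4(k-1))$ is therefore allowed.
The proof shows that $C$ depends on $P$ only through the following data: $\mu$, the constants in (A1)--(A3), a bound for the moment, lower bounds for $\Sigma$ and for $\inf\{F(p)-F(\mu)\mid d(p,\mu)\ge r\}$, and a definable family containing $g$.
The polynomials of degree at most $k$ form one such family.
In the smooth case the bound thus stays uniform as eigenvalues of the Hessian tend to zero, which is the regime of finite sample smeariness~\cite{HEH}.

The next theorem produces the normalization and the limit.

\begin{theorem}\label{thm:limit}
Assume \textup{(A1)--(A3)} with $g$ subanalytic.
There are an orthonormal basis $e_1,\ldots,e_m$, rational numbers
\begin{equation*}
\frac1{2(k-1)}\le a_1\le\cdots\le a_m\le\frac12,
\end{equation*}
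and a subanalytic map $\Gamma\colon\R^m\to\R^m$, all depending only on $g$, such that
\begin{equation}\label{eq:limit}
\left(n^{a_1}\langle x_n,e_1\rangle,\ldots,n^{a_m}\langle x_n,e_m\rangle\right)\xrightarrow{d}\Gamma(\zeta).
\end{equation}
The law of $\Gamma(\zeta)$ is not carried by any affine hyperplane.
Write $v_i=\langle v,e_i\rangle$. Up to null sets, $\Gamma$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\Gamma_j(sv)=s^{2a_j}\Gamma_j(v)$ for $s>0$.
\item $\Gamma_j$ depends only on the coordinates $v_i$ with $a_i\le a_j$.
\item For each block $J=\{j\mid a_j=a\}$, with the other coordinates fixed, the map $(v_j)_{j\in J}\mapsto(\Gamma_j(v))_{j\in J}$ is the gradient of a convex function.
\end{enumerate}
\end{theorem}

If $f$ is smooth with nonsingular Hessian $H$, then all $a_j=1/2$ and $\Gamma=H^{-1}$, which is the classical theorem.
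In the following two situations, (A2) and (A3) need not be assumed.

\begin{corollary}\label{cor:main}
Assume \textup{(A1)}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item
Suppose that $F$ is smooth near $\mu$.
Then either $n^ad(\mu_n,\mu)$ is tight for no $a>0$, or the conclusions of Theorems~\ref{thm:BE} and~\ref{thm:limit} hold.
The second case occurs exactly when \textup{(A2)} holds for some $k$.
\item
Suppose that $M$ is closed and real analytic and that $P$ is a subanalytic law.
Then \eqref{eq:BE} holds for some $k$.
Moreover, for every definable map $H\colon(0,1]\times\R^m\to\R^l$, the vector $H(n^{-1/2},x_n)$ converges in distribution in $[-\infty,\infty]^l$.
\end{enumerate}
\end{corollary}

In (ii) the function $f$ may contain logarithms, and we do not claim rational exponents in that case.

\subsection{Singular spaces}

Let $Q\subset\R^N$ be a subanalytic metric space and $P$ a subanalytic law on it.
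Let $\mathcal C$ be the tangent cone at $\mu$, that is, the set of limits $u=\lim(p_i-\mu)/s_i$ with $p_i\in Q$ and $s_i\downarrow0$.

\begin{enumerate}[label=\textup{(B\arabic*)},leftmargin=*]
\item \textbf{Local Lipschitz bound.}
There is a constant $C$ with $d(p,p')\le C|p-p'|$ for all $p,p'\in Q$ near $\mu$.
\end{enumerate}
We shall see that, under (B1), the limit
\begin{equation*}
D_u(q)\coloneqq\lim_{i\to\infty}\frac{d(p_i,q)^2-d(\mu,q)^2}{2s_i}
\end{equation*}
exists and depends only on $u$ and $q$.
Let $\mathcal C_0\coloneqq\{u\in\mathcal C\mid\E[D_u(X)]=0\}$ be the cone of directions in which $F$ does not grow linearly.
\begin{enumerate}[label=\textup{(B\arabic*)},leftmargin=*,start=2]
\item \textbf{Nondegeneracy.}
$\Var(D_u(X)-D_{u'}(X))>0$ for all distinct $u,u'\in\mathcal C_0$.
\end{enumerate}
On a manifold, (B2) says that $\Sigma$ is nonsingular.
On a finite polyhedral complex, both conditions hold whenever the support of $P$ contains a neighborhood of $\mu$ (Example~\ref{ex:complex}).

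\begin{theorem}\label{thm:singular}
Assume \textup{(B1)} and \textup{(B2)}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item
If $\mathcal C_0=\{0\}$, then $\PP(\mu_n\ne\mu)\le Ce^{-n/C}$ for some constant $C$.
\item
Otherwise there are $\varkappa\in(1,\infty)$, a slowly varying function $L$, and a lower semicontinuous function $\Phi\colon\mathcal C_0\to[0,\infty]$, homogeneous of degree $\varkappa$, such that
\begin{equation*}
n^{\frac1{2(\varkappa-1)}}L(n)\,(\mu_n-\mu)\xrightarrow{d}\xi\coloneqq\argmin_{u\in\mathcal C_0}\left(\Phi(u)+W(u)\right).
\end{equation*}
Here $W$ is the continuous centered Gaussian field with covariance $\Cov(D_u(X),D_{u'}(X))$.
The minimizer is almost surely unique, its law is not a point mass, and $\PP(\xi\ne0)\ge1/2$.
\end{enumerate}
\end{theorem}

\section{Stability of tilted minimizers}\label{sec:stability}

This section is deterministic. We begin with a standard volume estimate.

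\begin{lemma}\label{lem:tube}
If $A\subset\R^m$ ranges over a definable family, there is a constant $C$ such that $\vol(I\cap(A^\eps\setminus A))\le C\eps$ for every $\eps>0$ and every axis-parallel unit cube $I$.
\end{lemma}

\begin{proof}
Let $A_0=A$, and let $A_i$ be the sum of $A_{i-1}$ and the segment $[-2\eps,2\eps]$ in the $i$th coordinate direction.
By (T1), a line in this direction meets $A_{i-1}$ in a bounded number of points and intervals.
It therefore meets $A_i\setminus A_{i-1}$ in a set of length at most $C\eps$.
Since $A^\eps\subset A_m$, Fubini's theorem gives the claim.
\end{proof}

Let $h$ be continuous on a nonempty compact set $D\subset B_1$.
Put $h_v(y)\coloneqq h(y)-\langle v,y\rangle$ and $h^*(v)\coloneqq-\min_Dh_v$.
Call $x\in D$ an \emph{$(\eps,\lambda)$-minimizer for $v$} if
\begin{equation}\label{eq:approx-min}
h_v(y)\ge h_v(x)-\eps\left(|y-x|+\lambda\right),\qquad y\in D .
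\end{equation}
The next result says that, for most $v$, such a point is very close to the exact minimizer for a nearby tilt.
The tolerance $\lambda$ enters the estimate only through its logarithm.

\begin{proposition}\label{prop:stability}
Let $(h,D)$ range over a definable family, and let $\eps,\lambda\in(0,1)$.
There are a definable family of sets $\mathcal E=\mathcal E(h,\eps,\lambda)\subset\R^m$ and a constant $C$, depending only on the given family, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item
$\vol(\mathcal E\cap I)\le C\eps\log(10/\lambda)$ for every axis-parallel unit cube $I$.
\item
If $x$ is an $(\eps,\lambda)$-minimizer for $v$, there is $w$ with $|w-v|\le2\eps$ such that either $w\in\mathcal E$, or $\nabla h^*(w)$ exists and $|x-\nabla h^*(w)|\le2\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take all cell decompositions in the total space of the family, with the parameters as the first coordinates.
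The numbers of pieces are then bounded, and all the sets below belong to fixed definable families.

\medskip\noindent\textbf{Step 1. Branches of critical points.}
Partition $D$ into $C^2$ cells $E$ on which $h$ is $C^2$.
For $x\in E$, let $\pi_x$ be the orthogonal projection onto $T_xE$, and let $\nabla_Eh(x)$ be the gradient of $h|_E$.
The set
\begin{equation*}
\Lambda_E\coloneqq\{(w,x)\in\R^m\times E\mid\pi_xw=\nabla_Eh(x)\}
\end{equation*}
has dimension $m$, since its fiber over each $x\in E$ is an affine space of dimension $m-\dim E$.
Decompose each $\Lambda_E$ into $C^1$ cells, with the coordinates $w$ before $x$.
A cell that projects onto an open subset of $\R^m$ is the graph of a $C^1$ map over that subset.
The other cells project to sets of dimension less than $m$.

We thus obtain a closed definable set $\mathcal E_0$ of dimension less than $m$, and finitely many $C^1$ maps $y_j$ on open sets $U_j\subset\R^m\setminus\mathcal E_0$, such that:
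\begin{itemize}
\item $h^*$ is $C^1$ off $\mathcal E_0$;
\item the graph of each $y_j$ lies in one $\Lambda_E$;
\item every $(w,x)\in\bigcup_E\Lambda_E$ with $w\notin\mathcal E_0$ lies on one of these graphs.
\end{itemize}

The excess of the $j$th critical value over the minimum is
\begin{equation*}
\Delta_j(w)\coloneqq h(y_j(w))-\langle w,y_j(w)\rangle+h^*(w)\ge0 .
\end{equation*}
The derivative of $y_j$ takes values in the tangent space of $E$, and $\nabla_Eh(y_j(w))-w$ is normal to that space. Hence
\begin{equation}\label{eq:envelope}
\nabla\Delta_j(w)=\nabla h^*(w)-y_j(w).
\end{equation}
In particular, $|\nabla\Delta_j|\le2$. Define
\begin{equation*}
\mathcal E_j\coloneqq\{w\in U_j\mid\Delta_j(w)\le4\eps|\nabla\Delta_j(w)|,\ |\nabla\Delta_j(w)|>\lambda\},
\qquad
\mathcal E\coloneqq\mathcal E_0\cup\bigcup_{j\ge1}\mathcal E_j .
\end{equation*}

\medskip\noindent\textbf{Step 2. The volume bound.}
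On $\mathcal E_j$ we have
\begin{equation*}
\eps\lambda\le\Delta_j+\eps\lambda\le5\eps|\nabla\Delta_j|\le10\eps .
\end{equation*}
On this set, $\ell_j\coloneqq\log(\Delta_j+\eps\lambda)$ therefore satisfies $|\nabla\ell_j|\ge1/(5\eps)$ and takes values in an interval of length $\log(10/\lambda)$.
By (T1), a line in the $i$th coordinate direction meets $\mathcal E_j$ in a bounded number of points and intervals on which $\ell_j$ is monotone.
The integral of $|\partial_i\ell_j|$ over this intersection is thus at most $C\log(10/\lambda)$.
Consequently,
\begin{equation*}
\vol(\mathcal E_j\cap I)\le5\eps\sum_{i=1}^m\int_{\mathcal E_j\cap I}|\partial_i\ell_j|\le C\eps\log(10/\lambda),
\end{equation*}
which proves (i).

\medskip\noindent\textbf{Step 3. Approximate minimizers.}
Let $x$ satisfy \eqref{eq:approx-min}, and let $x'$ minimize $h_v(y)+2\eps|y-x|$ over $D$. Then
\begin{equation*}
h_v(x')+2\eps|x'-x|\le h_v(x)\le h_v(x')+\eps|x'-x|+\eps\lambda,
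\end{equation*}
so $|x'-x|\le\lambda$. By the triangle inequality,
\begin{equation}\label{eq:ekeland}
h_v(y)\ge h_v(x')-2\eps|y-x'|,\qquad y\in D .
\end{equation}
Let $E$ be the cell containing $x'$.
Inequality \eqref{eq:ekeland} gives $|\nabla_Eh(x')-\pi_{x'}v|\le2\eps$.
Put $w\coloneqq v+\nabla_Eh(x')-\pi_{x'}v$.
Then $|w-v|\le2\eps$ and $(w,x')\in\Lambda_E$.

Suppose that $w\notin\mathcal E$. Then $x'=y_j(w)$ for some $j$.
By \eqref{eq:ekeland}, $h_w(y)\ge h_w(x')-4\eps|y-x'|$ on $D$.
Taking $y=\nabla h^*(w)$ and using \eqref{eq:envelope}, we get $\Delta_j(w)\le4\eps|\nabla\Delta_j(w)|$.
As $w\notin\mathcal E_j$, it follows that $|\nabla h^*(w)-x'|=|\nabla\Delta_j(w)|\le\lambda$. This proves (ii).
\end{proof}

\section{Gaussian approximation of the sample mean}\label{sec:gaussian}

Assume (A1) and write $t=n^{-1/2}$.
Statements involving $n$ are understood for all sufficiently large $n$.

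\subsection{The empirical remainder}

Put $\rho_q(x)\coloneqq\frac12d(\exp_\mu x,q)^2$.
By \cite[Lemma~VI.1]{Nak}, which rests on \cite[Lemma~3.1]{LH}, there is $C_0\ge1$ with the following property.
For $b(q)\coloneqq C_0(1+d(\mu,q))$, the function $\rho_q$ is $b(q)$-Lipschitz and $\rho_q-\frac{b(q)}2|\cdot|^2$ is concave on $B_r$.
For $q\notin\Cut(\mu)$ we have $\nabla\rho_q(0)=-\log_\mu q$. Define
\begin{equation*}
R_q(x)\coloneqq\rho_q(x)-\rho_q(0)+\langle\log_\mu q,x\rangle,
\qquad
Z_n\coloneqq\frac1{\sqrt n}\sum_{i=1}^n\log_\mu X_i .
\end{equation*}
Then $\E[R_X(x)]=f(x)$, and
\begin{equation}\label{eq:decomposition}
f_n(x)\coloneqq F_n(\exp_\mu x)-F_n(\mu)=f(x)-t\langle Z_n,x\rangle+(P_n-P)R_\cdot(x).
\end{equation}
We use the exponents
\begin{equation*}
\theta\coloneqq\frac\eta{1+\eta},\qquad\kappa\coloneqq\frac{\eta}{2(3+\eta)} .
\end{equation*}
The first lemma uses only that $\mu$ is a minimizer. It takes the place of any hypothesis on the cut locus.

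\begin{lemma}\label{lem:variance}
Let $L_\delta(q)\coloneqq\Lip(R_q|_{B_\delta})$.
For $\delta\le r/(2\sqrt m)$ we have $L_\delta\le2b$ and $\E[L_\delta(X)^2]\le C\delta^\theta$.
\end{lemma}

\begin{proof}
The first bound is clear.
The function $\psi_q\coloneqq\frac{b(q)}2|\cdot|^2-R_q$ is convex, and it vanishes at $0$ together with its gradient. So $\psi_q\ge0$.
Since $f\ge0$, we have $\E[\psi_X(x)]\le C|x|^2$.
The ball $B_{2\delta}$ lies in the convex hull of the $2m$ points $z_i$ of norm $2\sqrt m\,\delta$ on the coordinate axes.
By convexity,
\begin{equation*}
\Lip(\psi_q|_{B_\delta})\le\frac1\delta\max_{B_{2\delta}}\psi_q\le\frac1\delta\sum_i\psi_q(z_i).
\end{equation*}
Since $L_\delta\le\Lip(\psi_q|_{B_\delta})+b\delta$, we get $\E[L_\delta(X)]\le C\delta$.
H\"older's inequality gives $\E[L_\delta^2]\le\E[L_\delta]^\theta\,\E[L_\delta^{2+\eta}]^{1-\theta}\le C\delta^\theta$.
\end{proof}

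\begin{lemma}\label{lem:concentration}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item
Let $\delta\le r$, and let $(\varphi_q)$ be a measurable family of functions on $B_\delta$ with $\Lip(\varphi_q)\le2b(q)$ and $\E[\Lip(\varphi_X)^2]\le\sigma^2$.
With probability at least $1-Cn^{-\kappa}$, for all $x,y\in B_\delta$,
\begin{equation*}
\left|(P_n-P)\left(\varphi_\cdot(x)-\varphi_\cdot(y)\right)\right|
\le Ct\left(\sigma\sqrt{\log n}+n^{-\kappa}\log n\right)|x-y|+n^{-m-2}.
\end{equation*}
\item
The Prokhorov distance between the laws of $Z_n$ and $\zeta$ is at most $Cn^{-\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau\coloneqq n^{1/2-\kappa}$. By the moment assumption,
\begin{equation}\label{eq:truncation}
nP(b>\tau)\le Cn^{-\kappa},\qquad
P\left(b\mathbf 1_{\{b>\tau\}}\right)\le Ctn^{-2\kappa},\qquad
P\left(b^2\mathbf 1_{\{b>\tau\}}\right)\le Cn^{-3\kappa}.
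\end{equation}

For (i), the first two bounds allow us to replace $\varphi_q$ by $\varphi_q\mathbf 1_{\{b(q)\le\tau\}}$.
Take an $n^{-m-3}$-net of $B_\delta$ whose cardinality is polynomial in $n$.
By Bernstein's inequality and a union bound, with probability at least $1-1/n$ the left side is at most
\begin{equation*}
C\left(\sigma\sqrt{\frac{\log n}n}+\frac{\tau\log n}n\right)|x-y|
\end{equation*}
for all pairs $x,y$ in the net.
The truncated process is $4\tau$-Lipschitz.
Passing to arbitrary $x,y$ therefore costs at most $C\tau n^{-m-3}\le n^{-m-2}$.

For (ii) we use Yurinskii's theorem~\cite{Yurinskii}.
It states that a normalized sum of $n$ independent copies of a centered vector $V$ with identity covariance is within Prokhorov distance $C_m\E[|V|^3]/\sqrt n$ of the standard Gaussian law.
Apply it to the standardization of $\log_\mu X\,\mathbf 1_{\{b(X)\le\tau\}}$, whose third moment is at most $C\tau$.
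The resulting bound is $Cn^{-\kappa}$.
The three estimates in \eqref{eq:truncation} control the effect of the truncation on the sample, the mean and the covariance, respectively.
\end{proof}

\subsection{Proof of the Berry--Esseen bound}

Assume now (A1)--(A3).
Let $T(u)$ be a measurable choice of minimizer of $f-\langle u,\cdot\rangle$ on $B_r$, so that $T=\nabla f^*$ almost everywhere.
By (A3), $|f-g|\le C_1|x|^{k+1}$.
Choose $r'\le r$ with $g\ge\frac c2|x|^k$ on $B_{r'}$.
Let $T_g(u)$ be a definable choice of minimizer of $g-\langle u,\cdot\rangle$ on $B_{r'}$, subanalytic if $g$ is.
Comparison with the value at $0$ gives
\begin{equation}\label{eq:size}
\max\{|T(u)|,|T_g(u)|\}\le(2|u|/c)^{1/(k-1)} .
\end{equation}

\begin{lemma}\label{lem:monotone}
Let $\bar b\coloneqq\E[b(X)]$. There is $u_0>0$ such that
\begin{equation*}
\langle u'-u,T(u')-T(u)\rangle\ge\frac{|u'-u|^2}{2\bar b},\qquad u,u'\in B_{u_0}.
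\end{equation*}
Consequently, $\PP(T(t\zeta)\in A)\le Ct^{-m}\vol(A\cap B_r)+C/n$ for every Borel set $A$.
\end{lemma}

\begin{proof}
Let $x=T(u)$, $x'=T(u')$ and $y=x+(u'-u)/\bar b$.
By \eqref{eq:size}, these points lie in the interior of $B_r$ if $u_0$ is small.
The function $f-\frac{\bar b}2|\cdot|^2$ is concave, and $x$ is an interior minimizer of $f-\langle u,\cdot\rangle$. Hence
\begin{equation*}
f(y)\le f(x)+\langle u,y-x\rangle+\frac{\bar b}2|y-x|^2 .
\end{equation*}
The minimality of $x'$ and then of $x$ gives
\begin{equation*}
f(y)\ge f(x')+\langle u',y-x'\rangle\ge f(x)+\langle u,x'-x\rangle+\langle u',y-x'\rangle .
\end{equation*}
Thus $\langle u'-u,y-x'\rangle\le\frac{\bar b}2|y-x|^2$, which is the first claim.
It implies that $T|_{B_{u_0}}$ has a $2\bar b$-Lipschitz inverse on its image.
The second claim follows, because the density of $t\zeta$ is at most $Ct^{-m}$.
\end{proof}

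Theorem~\ref{thm:BE} is the case $\xi_n=x_n$ of the following statement.

\begin{proposition}\label{prop:comparison}
Let $\xi_n$ be either $x_n$ or $T_g(t\zeta)$. For every definable family $\mathcal S$,
\begin{equation*}
\sup_{S\in\mathcal S}\left|\PP(\xi_n\in S)-\PP(T(t\zeta)\in S)\right|\le Cn^{-\gamma}.
\end{equation*}
\end{proposition}

\begin{proof}
Choose $\gamma'$ with $\gamma<\gamma'<\min\{\kappa,\theta/(4(k-1))\}$, and set
\begin{equation*}
\delta\coloneqq(t\log n)^{1/(k-1)},\qquad\eps\coloneqq n^{-\gamma'},\qquad\lambda\coloneqq t^{m+1}.
\end{equation*}
We apply Section~\ref{sec:stability} to $h\coloneqq g/t$ on $D\coloneqq B_\delta$.
Regarding $t$ and $\delta$ as parameters, we see that these pairs lie in one definable family.

\medskip\noindent\textbf{Step 1. Localization.}
We show that $d(\mu_n,\mu)\le\delta$ with probability at least $1-Cn^{-\kappa}$.

The triangle inequality gives $F_n(p)-F_n(\mu)\ge\frac12d(p,\mu)^2-d(p,\mu)P_nd(\mu,\cdot)$.
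Put $K\coloneqq\E[d(\mu,X)]+1$.
With probability at least $1-C/n$ we have $P_nd(\mu,\cdot)\le K$.
On this event $\mu_n$ lies in the compact ball of radius $2K$ about $\mu$, and $F$ and $F_n$ are $3K$-Lipschitz on that ball.
The function $F-F(\mu)$ has a positive lower bound on the part of the ball where $d(\cdot,\mu)\ge r$.
Apply Chebyshev's inequality to $F_n(p)-F_n(\mu)$ at the points $p$ of a fixed fine net.
This shows that $d(\mu_n,\mu)<r$ with probability at least $1-C/n$.

Next apply Lemma~\ref{lem:concentration}(i) to $\rho_q$ on $B_r$.
With probability at least $1-Cn^{-\kappa}$,
\begin{equation}\label{eq:crude}
f_n(x)\ge f(x)-Ct\sqrt{\log n}\,|x|-n^{-m-2},\qquad x\in B_r .
\end{equation}
For $|x|>\delta$, (A2) gives $f(x)\ge c|x|t\log n$.
Since $\delta\ge t$, the right side of \eqref{eq:crude} is then positive.
As $f_n(x_n)\le0$, the claim follows.

\medskip\noindent\textbf{Step 2. Three approximate minimizers.}
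Let $(\xi,Z)$ be any of the pairs
\begin{equation*}
(x_n,Z_n),\qquad(T(t\zeta),\zeta),\qquad(T_g(t\zeta),\zeta).
\end{equation*}
We show that, with probability at least $1-\eps$, $\xi$ is an $(\eps,\lambda)$-minimizer for $Z$.

By (A3), $(f-g)/t$ has Lipschitz constant at most $C_1\delta\log n\le\eps/2$ on $B_\delta$.
By Lemmas~\ref{lem:variance} and~\ref{lem:concentration}(i), with probability at least $1-Cn^{-\kappa}$,
\begin{equation*}
\frac1t\left|(P_n-P)\left(R_\cdot(x)-R_\cdot(y)\right)\right|\le\frac\eps2|x-y|+\eps\lambda,\qquad x,y\in B_\delta .
\end{equation*}
Here we used that $\delta^{\theta/2}\sqrt{\log n}+n^{-\kappa}\log n=o(\eps)$.
On the event of Step~1, $x_n$ minimizes $f_n$ on $B_\delta$.
So \eqref{eq:decomposition} gives \eqref{eq:approx-min} for the first pair.
For the other two pairs, \eqref{eq:size} shows that $\xi\in B_\delta$ when $|\zeta|\le\frac c2\log n$.
Then \eqref{eq:approx-min} follows from exact minimality and the bound on $f-g$.

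\medskip\noindent\textbf{Step 3. A one-sided estimate.}
We show that, for each of the three pairs and uniformly for $S$ in a definable family,
\begin{equation}\label{eq:one-sided}
\PP(\xi\in S)\le\PP\left(\nabla h^*(\zeta)\in S^{2\lambda}\right)+C\eps\log n .
\end{equation}

Let $A\coloneqq\mathcal E\cup\{w\mid\nabla h^*(w)\text{ exists and lies in }S^{2\lambda}\}$.
These sets form a definable family.
On the event of Step~2, Proposition~\ref{prop:stability}(ii) shows that $\xi\in S$ implies $Z\in A^{2\eps}$.
By Lemma~\ref{lem:concentration}(ii),
\begin{equation*}
\PP(\xi\in S)\le\PP(Z\in A^{2\eps})+\eps\le\PP(\zeta\in A^{3\eps})+2\eps .
\end{equation*}
The suprema of the density of $\zeta$ over the unit lattice cubes have a finite sum.
Lemma~\ref{lem:tube} and Proposition~\ref{prop:stability}(i) therefore give $\PP(\zeta\in A^{3\eps}\setminus A)\le C\eps$ and $\PP(\zeta\in\mathcal E)\le C\eps\log n$.
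This proves \eqref{eq:one-sided}.

\medskip\noindent\textbf{Step 4. Removal of the neighborhood.}
Apply \eqref{eq:one-sided} to $T(t\zeta)$ and the complement of $S^{5\lambda}$.
The $2\lambda$-neighborhood of this complement is disjoint from $S^{2\lambda}$, so
\begin{equation*}
\PP\left(\nabla h^*(\zeta)\in S^{2\lambda}\right)\le\PP\left(T(t\zeta)\in S^{5\lambda}\right)+C\eps\log n .
\end{equation*}
By Lemmas~\ref{lem:tube} and~\ref{lem:monotone}, $\PP(T(t\zeta)\in S^{5\lambda}\setminus S)\le Ct^{-m}\lambda+C/n\le Ct$.
Combining these bounds with \eqref{eq:one-sided} for $\xi_n$, we obtain
\begin{equation*}
\PP(\xi_n\in S)\le\PP(T(t\zeta)\in S)+Cn^{-\gamma}.
\end{equation*}
The same inequality for the complements of the sets $S$ completes the proof.
\end{proof}

\section{Proofs of the scaling results}\label{sec:scaling}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
In this proof $t\downarrow0$ is a continuous parameter, equal to $n^{-1/2}$ whenever $n$ appears.

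\medskip\noindent\textbf{Step 1. The exponents.}
For $e\in\R^m$, let $\nu(e)$ be the supremum of the numbers $\alpha$ such that
\begin{equation*}
\langle e,T_g(tv)\rangle=O(t^\alpha)\quad\text{as }t\downarrow0,\quad\text{for almost every }v .
\end{equation*}
By \eqref{eq:size}, $\nu(e)\ge1/(k-1)$.

We claim that $\nu(e)\le1$ for every unit vector $e$.
Otherwise $\langle e,T_g(t\zeta)\rangle/t\to0$ almost surely.
Proposition~\ref{prop:comparison}, applied to slabs, then gives $\langle e,T(t\zeta)\rangle/t\to0$ in probability.
By Lemma~\ref{lem:monotone}, however, on each line parallel to $e$ the set of $v$ with $|tv|\le u_0$ and $|\langle e,T(tv)\rangle|\le st$ has diameter at most $4\bar bs$.
Hence $\PP(|\langle e,T(t\zeta)\rangle|\le st)\le Cs+o(1)$ for every $s>0$, a contradiction.

By (T2), it follows that $\nu(e)$ is rational for $e\ne0$.
Moreover, $t^{-\nu(e)}\langle e,T_g(tv)\rangle$ has a finite limit for almost every $v$, and this limit is nonzero on a set of positive measure.

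The sets $\{e\mid\nu(e)\ge\alpha\}$ are nested linear subspaces.
Choose an orthonormal basis $e_1,\ldots,e_m$ such that each of these subspaces is spanned by basis vectors.
Order it so that $\alpha_j\coloneqq\nu(e_j)$ is nondecreasing, and put $a_j\coloneqq\alpha_j/2$.

\medskip\noindent\textbf{Step 2. The limit.}
Define
\begin{equation}\label{eq:Gamma}
\Gamma_j(v)\coloneqq\lim_{t\downarrow0}t^{-\alpha_j}\langle e_j,T_g(tv)\rangle
\end{equation}
on the set $\Omega$ where all $m$ limits are finite, and put $\Gamma\coloneqq0$ elsewhere.
The set $\Omega$ is a subanalytic cone of full measure, $\Gamma$ is subanalytic, and (i) is immediate.
By \eqref{eq:Gamma}, the convergence \eqref{eq:limit} holds almost surely with $T_g(\zeta/\sqrt n)$ in place of $x_n$.
Proposition~\ref{prop:comparison}, applied to the family of coordinate orthants in the new basis, transfers it to $x_n$.

\medskip\noindent\textbf{Step 3. Nondegeneracy.}
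Suppose that $\sum_jc_j\Gamma_j=c_0$ almost everywhere.
By (i), and since distinct powers of $s$ are linearly independent, $\sum_{\alpha_j=\alpha}c_j\Gamma_j=0$ almost everywhere for each $\alpha$.
Put $e\coloneqq\sum_{\alpha_j=\alpha}c_je_j$.
Then $t^{-\alpha}\langle e,T_g(tv)\rangle\to0$ for almost every $v$, so $\nu(e)>\alpha$ by Step~1.
Thus $e$ lies in the span of the $e_j$ with $\alpha_j>\alpha$, and $e=0$.
All the $c_j$ therefore vanish.

\medskip\noindent\textbf{Step 4. Triangular structure.}
The function
\begin{equation*}
\phi_t(v)\coloneqq\max_{x\in B_{r'}}\left(\langle v,x\rangle-g(x)/t\right)
\end{equation*}
is convex, and $T_g(tv)$ is a subgradient at $v$. Hence
\begin{equation*}
\phi_t(v+se_j)-\phi_t(v)=\int_0^s\langle e_j,T_g(t(v+\sigma e_j))\rangle\,d\sigma .
\end{equation*}
The integrand is monotone in $\sigma$, so it is dominated by its values at the endpoints.
For almost every $(v,s)$, both endpoints and almost every point of the segment lie in $\Omega$. For such $(v,s)$,
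\begin{equation}\label{eq:increments}
t^{-\alpha_j}\left(\phi_t(v+se_j)-\phi_t(v)\right)\longrightarrow\int_0^s\Gamma_j(v+\sigma e_j)\,d\sigma .
\end{equation}
Let $\alpha_i>\alpha_j$, and consider the mixed difference
\begin{equation*}
\phi_t(v+se_j+s'e_i)-\phi_t(v+s'e_i)-\phi_t(v+se_j)+\phi_t(v).
\end{equation*}
By \eqref{eq:increments} for the index $i$, it is $O(t^{\alpha_i})=o(t^{\alpha_j})$ for almost every $(v,s,s')$.
By \eqref{eq:increments} for the index $j$, we conclude that
\begin{equation*}
\int_0^s\left(\Gamma_j(v+s'e_i+\sigma e_j)-\Gamma_j(v+\sigma e_j)\right)d\sigma=0 .
\end{equation*}
So $\Gamma_j(v+s'e_i)=\Gamma_j(v)$ for almost every $(v,s')$, which proves (ii).

Finally, let $J=\{j\mid\alpha_j=\alpha\}$.
For almost every value of the other coordinates, the convex functions $(v_j)_{j\in J}\mapsto t^{-\alpha}\phi_t(v)$ have subgradients that converge almost everywhere to $(\Gamma_j)_{j\in J}$.
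By monotonicity, subgradients on a compact set are bounded in terms of those at the vertices of a large simplex around it.
The functions are therefore locally uniformly Lipschitz.
After subtraction of constants, a subsequence converges locally uniformly to a convex function.
Its gradient is $(\Gamma_j)_{j\in J}$ almost everywhere, which proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) Take $r$ so small that $f$ is smooth on $B_r$.
If (A2) holds, both theorems apply by Remark~\ref{rem:assumptions}(i), and $n^{a_1}d(\mu_n,\mu)$ is tight.

Suppose that (A2) fails for every $k$.
Fix $a\in(0,1]$ and an integer $k>1+1/a$.
There are nonzero $y_i\to0$ with $f(y_i)\le|y_i|^k$.
We argue along the sequence $n=\lceil|y_i|^{-2/a}\rceil$, for which $|y_i|\sim n^{-a/2}$ and $f(y_i)=o(t|y_i|)$.
By Lemma~\ref{lem:variance} and Chebyshev's inequality, $(P_n-P)R_\cdot(y_i)=o_\PP(t|y_i|)$.
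Since $\Sigma$ is nonsingular, \eqref{eq:decomposition} shows that $f_n(y_i)\le-t|y_i|$ with probability bounded away from $0$.

Estimate \eqref{eq:crude} uses only (A1).
It shows that, with probability tending to one, $f_n(x)\ge-t|y_i|/2$ for all $|x|\le n^{-3a/4}$.
So $d(\mu_n,\mu)>n^{-3a/4}$ with probability bounded away from $0$ along our sequence, and $n^ad(\mu_n,\mu)$ is not tight.

(ii) The function $f$ is constructible, so (A3) holds with $g=f$.
Proposition~\ref{prop:loj} below gives (A2), and \eqref{eq:BE} follows.
By (T1), $H(t,T_g(tv))$ converges in $[-\infty,\infty]^l$ as $t\downarrow0$, for every $v$.
The preimages of rectangles under the maps $H(t,\cdot)$ form a definable family.
Continuous functions on $[-\infty,\infty]^l$ are uniform limits of step functions on rectangles.
Proposition~\ref{prop:comparison} therefore transfers the convergence in distribution to $H(n^{-1/2},x_n)$.
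\end{proof}

\section{Singular spaces}\label{sec:singular}

Let $Q\subset\R^N$ be a subanalytic metric space and $P$ a subanalytic law with a unique mean.
Translate so that $\mu=0$. In this section we write $f\coloneqq F-F(0)$ and $\rho_q(x)\coloneqq\frac12d(x,q)^2$ for $x\in Q$.

\subsection{A {\L}ojasiewicz inequality}

The function $f$ can contain logarithms, so the classical {\L}ojasiewicz inequality does not apply to it.
We show that its conclusion still holds.
In particular, logarithmic smeariness, as in the example on the circle in~\cite{Nak}, cannot occur for subanalytic laws.

\begin{proposition}\label{prop:loj}
There are $c>0$ and an integer $k$ such that $f(x)\ge c|x|^k$ on $Q$.
\end{proposition}

\begin{proof}
We use the field $\TT$ of logarithmic-exponential series in an infinitely large variable $\mathsf x$~\cite{DMM97,DMM01}.
It is an elementary extension of $\R_{\mathrm{an,exp}}$.
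Its elements are generalized power series over an ordered group of monomials, and it is closed under truncation.
The logarithm of a monomial is a series whose monomials are all greater than $1$.
Inverses, roots, logarithms and restricted analytic functions are computed by Taylor expansion about the leading or constant term.

\medskip\noindent\textbf{Step 1. A subfield without flat elements.}
Call $a\in\TT$ \emph{flat} if $|a|\le\mathsf x^{-j}$ for all $j\in\mathbb N$.
Let $\mathfrak M_0$ be the group of monomials $\mathfrak m$ with $\mathsf x^{-j}\le\mathfrak m\le\mathsf x^j$ for some $j$.
Let $\TT_0\subset\TT$ consist of the series supported in $\mathfrak M_0$.
The only flat element of $\TT_0$ is $0$.
By truncation, every bounded element of $\TT$ is the sum of an element of $\TT_0$ and a flat element.

Since $\mathfrak M_0$ is a divisible group, $\TT_0$ is a field closed under roots and restricted analytic functions.
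Subanalytic functions are piecewise compositions of these operations~\cite[Corollary~2.15]{DMM94}.
They therefore map points with coordinates in $\TT_0$ into $\TT_0$.
If $\mathfrak m\in\mathfrak M_0$, then $|\log\mathfrak m|\le j\log\mathsf x$ for some $j$, so every monomial of $\log\mathfrak m$ lies between $1$ and $\mathsf x$.
Thus $\TT_0$ is also closed under logarithms, and constructible functions have the same mapping property.

\medskip\noindent\textbf{Step 2. Truncation of a minimizing point.}
We may assume that $0$ is not isolated in $Q$.
The function $\omega_0(s)\coloneqq\min\{f(x)\mid x\in Q,\ |x|\ge s\}$ is then positive and definable for small $s>0$.
Suppose that the proposition fails.
By (T1), for each $j$ we have $\omega_0(s)\le s^j$ for all small $s$.
These statements transfer to $\TT$.
So there is a $\TT$-point $z$ of $Q$ with $|z|\ge\mathsf x^{-1}$ such that $f(z)$ is flat.

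Choose $z_0\in\TT_0^N$ with $|z-z_0|$ flat.
The Euclidean distance from $z_0$ to $Q$ is flat and lies in $\TT_0$.
It therefore vanishes, and $z_0$ is a $\TT$-point of $Q$.
The classical {\L}ojasiewicz inequality gives $d(x,y)\le C|x-y|^\beta$ on $Q\times Q$ for some $\beta>0$, and $f$ is Lipschitz with respect to $d$.
So $f(z_0)$ is flat.
By Step~1 it lies in $\TT_0$, and hence $f(z_0)=0$.
Uniqueness of the mean transfers to $\TT$ and gives $z_0=0$.
Then $|z|$ is flat, which contradicts $|z|\ge\mathsf x^{-1}$.
\end{proof}

\subsection{The limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
By (B1), there are $r,K>0$ such that every $\rho_q$ is $K$-Lipschitz on $Q\cap B_r$ for the Euclidean norm.
Extend it to $\R^N$ by
\begin{equation*}
\tilde\rho_q(x)\coloneqq\min_{y\in Q\cap B_r}\left(\rho_q(y)+K|x-y|\right).
\end{equation*}
This function is $K$-Lipschitz in $x$ and subanalytic in $(x,q)$.
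By (T1), the limit
\begin{equation*}
D_u(q)=\lim_{s\downarrow0}\frac{\tilde\rho_q(su)-\tilde\rho_q(0)}s
\end{equation*}
exists for every $u\in\R^N$.
By the Lipschitz bound it agrees, for $u\in\mathcal C$, with the limit in Section~\ref{sec:framework} along any sequence.
It is $K$-Lipschitz and positively homogeneous in $u$.
By dominated convergence,
\begin{equation}\label{eq:first-variation}
f(p_i)/s_i\longrightarrow\E[D_u(X)]\qquad\text{whenever }p_i\in Q,\ s_i\downarrow0,\ p_i/s_i\to u .
\end{equation}

\medskip\noindent\textbf{Step 1. The sticky case.}
Suppose that $\mathcal C_0=\{0\}$.
By \eqref{eq:first-variation} and compactness, $f(x)\ge c|x|$ on $Q$ for some $c>0$.
The functions $q\mapsto(\rho_q(x)-\rho_q(0))/|x|$, for $x\in Q\setminus\{0\}$, are uniformly bounded and form a definable family.
They are therefore a VC-subgraph class~\cite{Laskowski}.
By the Vapnik--Chervonenkis inequality (see \cite[Section~2.14]{VW}), $|P_n-P|<c$ uniformly on this class with probability at least $1-Ce^{-n/C}$.
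On this event $F_n(x)>F_n(0)$ for all $x\ne0$. This proves (i).

\medskip\noindent\textbf{Step 2. The rate.}
From now on, let $\mathcal C_0$ contain a unit vector $u$.
The subanalytic function $\dist(su,Q)/s$ tends to $0$ along a sequence, and hence as $s\downarrow0$.
So there is a subanalytic arc $\chi(s)=su+o(s)$ in $Q$.
By \eqref{eq:first-variation} and (T3), $f(\chi(s))=O(s^{1+\beta})$ for some $\beta>0$.

For small $s>0$, put
\begin{equation*}
\omega(s)\coloneqq\min\{f(x)\mid x\in Q,\ |x|=s\}.
\end{equation*}
This function is positive and definable, so $s\omega'(s)/\omega(s)$ has a limit $\varkappa\in[-\infty,\infty]$.
Then $\log\omega(s)/\log s\to\varkappa$.
The bound along $\chi$ and Proposition~\ref{prop:loj} give $1+\beta\le\varkappa\le k$.
Thus $\omega$ is regularly varying at $0$ with index $\varkappa\in(1,\infty)$.
Define $r_n\downarrow0$ by
\begin{equation*}
\omega(r_n)=\frac{r_n}{\sqrt n}.
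\end{equation*}
The inverse of a regularly varying function of positive index is regularly varying.
Hence $1/r_n=n^{1/(2(\varkappa-1))}L(n)$ with $L$ slowly varying.

\medskip\noindent\textbf{Step 3. The limit of the Fr\'echet function.}
Let $f^s(y)\coloneqq f(sy)/\omega(s)$ if $sy\in Q\cap B_r$, and $f^s(y)\coloneqq\infty$ otherwise.
By (T1), the infimum of $f^s$ over any fixed open ball has a limit as $s\downarrow0$.
Therefore $f^s$ epi-converges to the lower semicontinuous function
\begin{equation*}
\Phi(u)\coloneqq\sup_{\eps>0}\ \lim_{s\downarrow0}\ \inf_{|y-u|<\eps}f^s(y).
\end{equation*}
That is, along any sequence $s_i\downarrow0$, we have $\liminf f^{s_i}(y_i)\ge\Phi(u)$ for all $y_i\to u$, and $f^{s_i}(y_i)\to\Phi(u)$ for some $y_i\to u$.

Clearly $\Phi(0)=0$.
By regular variation of $\omega$, the function $\Phi$ is homogeneous of degree $\varkappa$ and $\Phi(u)\ge|u|^\varkappa$.
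A cluster point of the normalized minimizers in the definition of $\omega$ is a unit vector $u_*$ with $\Phi(u_*)=1$.
Since $\omega(s)=o(s)$, \eqref{eq:first-variation} shows that $\Phi=\infty$ outside $\mathcal C_0$.

\medskip\noindent\textbf{Step 4. Tightness and subsequential limits.}
Put
\begin{equation*}
W_n(y)\coloneqq\sqrt n\,(P_n-P)\frac{\tilde\rho_\cdot(r_ny)-\tilde\rho_\cdot(0)}{r_n},\qquad y\in\R^N .
\end{equation*}
By Hoeffding's inequality, the increments of $W_n$ are sub-Gaussian with respect to a fixed multiple of the Euclidean distance.
By chaining~\cite[Corollary~2.2.8]{VW}, the sequence $W_n$ is tight in $C(\R^N)$, and $\E[\sup_{B_R}|W_n|]\le CR$ for all $R>0$.
The covariances converge by dominated convergence, and the summands are bounded.
So $W_n\to W$ in distribution in $C(\R^N)$.
The field $W$ is almost surely positively homogeneous.

We have $F_n(r_ny)-F_n(0)=\omega(r_n)\left(f^{r_n}(y)+W_n(y)\right)$ whenever $r_ny\in Q\cap B_r$.
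Since $Q$ is compact and the mean is unique, $\mu_n\to0$ almost surely.
With probability tending to one, $\xi_n\coloneqq\mu_n/r_n$ thus minimizes $f^{r_n}+W_n$.

Choose $s_0\le r$ so that $s\omega'(s)/\omega(s)\ge(1+\varkappa)/2$ on $(0,s_0]$.
If $j\ge0$, $2^j<|\xi_n|\le2^{j+1}$ and $|\mu_n|\le s_0$, then
\begin{equation*}
\sup_{B_{2^{j+1}}}|W_n|\ge f^{r_n}(\xi_n)\ge2^{j(1+\varkappa)/2}.
\end{equation*}
By Markov's inequality this event has probability at most $C2^{-j(\varkappa-1)/2}$.
Summation over $j$ shows that $\xi_n$ is tight.

Take a subsequence along which $(\xi_n,W_n)$ converges in distribution to some $(\xi,W)$.
By Skorokhod's representation we may assume that the convergence is almost sure.
Step~3 and the locally uniform convergence of $W_n$ then show that $\xi$ minimizes $\Phi+W$.

\medskip\noindent\textbf{Step 5. Uniqueness and nondegeneracy.}
We adapt the argument of \cite[Lemma~2.6]{KP}.
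Fix $z\in\mathbb Q^N$ and put $\phi_z(u)\coloneqq\Cov(W(u),W(z))$.
If $\Var W(z)>0$, write $W=W'+G\phi_z$, where the nondegenerate Gaussian variable $G=W(z)/\Var W(z)$ is independent of $W'$.
The function
\begin{equation*}
s\longmapsto\min_u\left(\Phi(u)+W'(u)+s\phi_z(u)\right)
\end{equation*}
is finite because $\varkappa>1$, and it is concave.
It is therefore almost surely differentiable at $s=G$.
For every minimizer $u$ of $\Phi+W$, the number $\phi_z(u)$ is a supergradient at $G$.
So $\phi_z$ is almost surely constant on the set of minimizers.
If $\Var W(z)=0$, this is trivial.

Almost surely, then, any two minimizers $u,u'$ satisfy $\phi_z(u)=\phi_z(u')$ for all $z\in\mathbb Q^N$, and by continuity for all $z\in\R^N$.
Taking $z=u$ and $z=u'$ gives $\Var(D_u(X)-D_{u'}(X))=0$.
Both points lie in $\mathcal C_0$, so $u=u'$ by (B2).
All subsequential limits of $\xi_n$ thus have the same law, and $\xi_n\xrightarrow{d}\xi$.

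By (B2), $\PP(W(u_*)<0)=1/2$.
On this event $\Phi(su_*)+W(su_*)=s^\varkappa+sW(u_*)<0$ for small $s$, so $\xi\ne0$.
For any fixed nonzero $u\in\mathcal C_0$, we have $\xi\ne u$ on the event $W(u)>0$, which has probability $1/2$.
So the law of $\xi$ is not a point mass.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that the exponents in Theorem~\ref{thm:limit} cannot be read off from the Hessian, and that the limit need not have a density.
The second verifies the hypotheses of Theorem~\ref{thm:singular} on polyhedral complexes.

\subsection{Curved valleys on the sphere}

\begin{example}\label{ex:sphere}
Let $j,l$ be integers with $2\le j\le2l-2$.
There is a positive polynomial density on $S^2$ whose unique mean is the north pole and for which, in normal coordinates $(x,y)$, the Hessian of $F$ at the mean is $\operatorname{diag}(2\eps,0)$ with $\eps>0$.
The coordinates $(x_n,y_n)$ of the sample mean satisfy
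\begin{equation*}
\left(n^{\frac j{4l-2}}x_n,\ n^{\frac1{4l-2}}y_n\right)\xrightarrow{d}(U^j,U),
\end{equation*}
where $U^{2l-1}$ is a nondegenerate centered Gaussian variable.
\end{example}

The exponents $j/(4l-2)$ are dense in $(0,1/2)$, although the Hessian is positive in the direction of $x$.
The limit is carried by a curve, so it is not the image of $\zeta$ under a homeomorphism of $\R^2$.

\begin{proof}
\noindent\textbf{Step 1. Construction of the density.}
The power series of
\begin{equation*}
\arccos^2s=\frac{\pi^2}4-\pi\arcsin s+\arcsin^2s
\end{equation*}
converges absolutely on $[-1,1]$.
Its even coefficients are positive and its odd coefficients are negative.
For a nonzero spherical harmonic $Y$ of degree $i$,
\begin{equation*}
\iint Y(p)Y(q)\langle p,q\rangle^{i'}\,dp\,dq=\left|\int Y(p)\,p^{\otimes i'}\,dp\right|^2 .
\end{equation*}
This vanishes when $i'-i$ is odd and is positive when $i'=i$.
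By the Funk--Hecke theorem, the operator with kernel $\frac12d(p,q)^2$ therefore acts by a nonzero scalar on each space of spherical harmonics.
It follows that, for every polynomial $G$ and all small $\eps>0$, some positive polynomial density has Fr\'echet function $\eps G$ plus a constant.
Take
\begin{equation*}
G(p)=(p_1-p_2^j)^2+(1-p_3)^l .
\end{equation*}
Its only zero on $S^2$ is the north pole, and (A1)--(A3) hold with $k=2l$ and $g=f$.

\medskip\noindent\textbf{Step 2. The tilted minimizer.}
Put $\vartheta=\sqrt{x^2+y^2}$, $\varsigma=\sin\vartheta/\vartheta$ and $w=\varsigma x-\varsigma^jy^j$.
Then $f=\eps w^2+\eps(1-\cos\vartheta)^l$, which has the stated Hessian.
Fix $v$, let $(x,y)=T(tv)$, and put $\sigma=t^{1/(2l-1)}$.
By \eqref{eq:size}, $\vartheta=O(\sigma)$.
We have $\partial_xw=1+o(1)$, $\partial_yw=o(1)$, and
\begin{equation*}
\nabla(1-\cos\vartheta)^l=l2^{1-l}\vartheta^{2l-2}(1+o(1))\,(x,y)=O(t).
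\end{equation*}
The equation $\partial_xf=tv_1$ thus gives $w=O(t)$, so $x=y^j(1+o(1))+O(t)=o(\sigma)$.
The equation $\partial_yf=tv_2$ then gives $\eps l2^{1-l}y^{2l-1}=tv_2+o(t)$.
Since $t=o(\sigma^j)$, we obtain
\begin{equation*}
\left(\frac x{\sigma^j},\frac y\sigma\right)\longrightarrow(u^j,u),\qquad\text{where }\eps l2^{1-l}u^{2l-1}=v_2 .
\end{equation*}
The claim now follows from Theorem~\ref{thm:BE}.
\end{proof}

\subsection{Polyhedral complexes}

\begin{example}\label{ex:complex}
Let $Q$ be a finite connected simplicial complex whose simplices carry compatible Euclidean metrics, and let $d$ be the induced length metric.
Let $P$ be a subanalytic law with a unique mean $\mu$, and suppose that its support contains a neighborhood of $\mu$.
Then Theorem~\ref{thm:singular} applies.
\end{example}

No condition is imposed on the links of the complex.
The example includes metric graphs, polyhedral surfaces with arbitrary cone angles, and bounded polyhedral parts of open books and of phylogenetic tree spaces.

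\begin{proof}
Realize $Q$ as a subcomplex of the standard simplex in $\R^N$.
Any two points are joined by a shortest path made of a uniformly bounded number of segments, each contained in a simplex~\cite[Chapter~I.7]{BH}.
Hence $d$ is semialgebraic.
For nearby $p,p'\in Q$, normalize their coordinatewise minimum to have sum $1$.
The resulting point shares a simplex with each of $p$ and $p'$, and it lies within $C|p-p'|$ of both.
This proves (B1) and the continuity of $d$.

A neighborhood of $\mu$ is isometric to a neighborhood of the vertex in the Euclidean cone over the link of $\mu$~\cite[Chapter~I.7]{BH}.
Identify this cone with $\mathcal C$, and write $\|\cdot\|$ for the distance to the vertex. Put
\begin{equation*}
(u,z)\coloneqq\|u\|\,\|z\|\cos\min\{\angle(u,z),\pi\},
\end{equation*}
so that the squared cone distance is $\|u\|^2+\|z\|^2-2(u,z)$.
For small $z\in\mathcal C$ we then have $D_u(\mu+z)=-(u,z)$, which is continuous in $z$.

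Suppose that $D_u(X)-D_{u'}(X)$ is almost surely constant.
By the support condition, $(u,z)-(u',z)$ is constant for small $z$.
Its value at $z=0$ is $0$, so by homogeneity it vanishes for all $z\in\mathcal C$.
Taking $z=u$ and $z=u'$ gives $\|u\|^2=(u,u')=\|u'\|^2$.
The cone distance between $u$ and $u'$ is therefore $0$, which proves (B2).
\end{proof}

\end{document}
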